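\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\uV}{\underline{V}}
\newcommand{\uf}{\underline{f}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tS}{\widetilde{\mathcal S}}
\DeclareMathOperator{\cat}{cat}
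\DeclareMathOperator{\cupl}{cupl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On the fractional NLS equation and \\ the category of the potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the equation
$$\eps^{2s}\Ds v+V(x)v=f(v),\quad x\in\R^N,$$
with $s\in(0,1]$, $N>2s$, a continuous positive potential $V$, and a continuous nonlinearity $f$ of Berestycki--Lions type. Let $K$ be the set of minima of $V$ in a bounded well and $K_d$ its $d$-neighborhood. We show that for small $\eps$ there are at least $\cat_{K_d}(K)$ positive solutions, and that they concentrate in $K$. For this class of nonlinearities the known bound was $\cupl(K)+1$, which can be arbitrarily smaller. No H\"older continuity of $f$ and no upper bound on $V$ are required, and critical growth is allowed below the usual energy threshold. The missing Nehari manifold is replaced by the boundary of the basin of attraction of $0$ for an order-preserving gradient flow. The missing Pohozaev identity is replaced by a sliding argument.
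\end{abstract}

\tableofcontents

\section{Introduction}

Standing waves of Laskin's fractional Schr\"odinger equation \cite{Las} are described, in the semiclassical regime, by
\begin{equation}\label{eq:main}
\eps^{2s}\Ds v+V(x)v=f(v),\quad x\in\R^N,
\end{equation}
where $\eps>0$ is small. Solutions with a spike near a critical point of $V$ were constructed by Floer and Weinstein \cite{FW} for $s=1$, and by D\'avila, del Pino and Wei \cite{DPW} for $s<1$. Del Pino and Felmer \cite{DF} treated degenerate local minima. For $s=1$, Byeon and Jeanjean \cite{BJ} showed that a local minimum carries a spike under the sole conditions of Berestycki and Lions \cite{BL} on $f$.

The number of spikes located at a set $K$ of minima depends on the topology of $K$, and there are two kinds of results. If $f(t)/t$ is increasing, or if the limiting ground state is nondegenerate, one can eliminate the mountain pass direction by the Nehari constraint or by a finite dimensional reduction. The number of solutions is then at least the Lusternik--Schnirelmann category of $K$ in a small neighborhood; see Cingolani and Lazzo \cite{CL}, Ambrosetti, Malchiodi and Secchi \cite{AMS}, and Figueiredo and Siciliano \cite{FS}. Under the Berestycki--Lions conditions neither device is available. In that setting $\cupl(K)+1$ solutions, where $\cupl$ is the cup-length, were found by Cingolani, Jeanjean and Tanaka \cite{CJT} for $s=1$, by Cingolani and Gallo \cite{CG} for $s<1$ and $N\ge2$, and by Gallo \cite{Gal} for critical nonlinearities. For $s\le 1/2$ the last two papers also ask $f$ to be locally H\"older continuous with exponent larger than $1-2s$, in order to use the Pohozaev identity of \cite{BKS}. To our knowledge these are the best results for general $f$.

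Here we obtain the category bound for general $f$, with no regularity beyond continuity. Let $s\in(0,1]$, $N>2s$ and $2^*:=\frac{2N}{N-2s}$. The hypotheses on the potential are
\begin{itemize}
\item[(V1)] $V\in C(\R^N,\R)$ and $\uV:=\inf_{\R^N}V>0$;
\item[(V2)] $m:=\inf_\Omega V<\inf_{\partial\Omega}V$ for some bounded open set $\Omega\subset\R^N$.
\end{itemize}
The set $K:=\{x\in\Omega\mid V(x)=m\}$ is compact, and we put $K_d:=\{x\mid\dist(x,K)\le d\}$. The hypotheses on the nonlinearity, which is extended by $0$ to $(-\infty,0)$, are
\begin{itemize}
\item[(f1)] $f\in C([0,\infty),\R)$ and $\lim_{t\to0^+}f(t)/t=0$;
\item[(f2)] $F(t_0)>\frac12mt_0^2$ for some $t_0>0$, where $F(t):=\int_0^tf$;
\item[(f3)] $\limsup_{t\to+\infty}f(t)/t^{2^*-1}\le0$.
\end{itemize}
The limiting equation and its energy are
\begin{equation}\label{eq:limit}
\Ds U+mU=f(U),\qquad L(u):=\tfrac12\norm{(-\Delta)^{s/2}u}_2^2+\tfrac m2\norm u_2^2-\int_{\R^N}F(u).
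\end{equation}
Let $S_*$ be the best constant in $S_*\norm u_{2^*}^2\le\norm{(-\Delta)^{s/2}u}_2^2$, and let
$$E_*:=\inf\Big\{\max_{t>0}L(u(\cdot/t))\;\Big|\; u\in H^s(\R^N)\cap L^\infty(\R^N),\ \int_{\R^N}\big(F(u)-\tfrac m2u^2\big)>0\Big\}.$$
In place of (f3) we also admit critical growth below the Brezis--Nirenberg threshold:
\begin{itemize}
\item[(f3$'$)] $b:=\limsup_{t\to+\infty}f(t)/t^{2^*-1}\in(0,\infty)$ and $E_*<\frac sN S_*^{N/2s}\,b^{-(N-2s)/2s}$.
\end{itemize}
Lower bounds on $f$ of the kind assumed in \cite{Gal} are the usual means of checking this inequality.

Recall that $\cat_{K_d}(K)$ is the least number of closed sets, each contractible in $K_d$, that cover $K$. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $s\in(0,1]$ and $N>2s$. Assume \textnormal{(V1)}, \textnormal{(V2)}, \textnormal{(f1)}, \textnormal{(f2)}, and either \textnormal{(f3)} or \textnormal{(f3$'$)}. For every $d>0$ there is $\eps_d>0$ such that, for $0<\eps<\eps_d$, equation \eqref{eq:main} has at least $\cat_{K_d}(K)$ positive solutions in $H^s(\R^N)\cap L^\infty(\R^N)$. They are locally H\"older continuous, and globally so if $V$ is bounded.
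\end{theorem}

\begin{remark}\rm
If $K$ is a neighborhood retract, then $\cat_{K_d}(K)=\cat(K)$ for small $d$. For any compact $K$ and small $d$ we have $\cat_{K_d}(K)\ge\cupl(K)+1$, because Alexander--Spanier classes extend from $K$ to a neighborhood. So Theorem \ref{thm:main} contains the multiplicity results of \cite{CJT,CG}. It is strictly stronger, since every nonempty compact $K$ is the well of $V=m+\min\{1,\dist(\cdot,K)\}$. We give two examples; see \cite{CLOT} for the facts on category.
\begin{itemize}
\item Let $K\subset\R^3$ be a cube with a knotted hole. It has the cohomology of a circle, so $\cupl(K)+1=2$. Its fundamental group is not free, so $\cat(K)\ge3$.
\item Let $Y$ be the presentation complex of Higman's group, which is finite, acyclic and aspherical \cite{DV}, and embed $K=Y^n$ in some $\R^N$. Then $\cupl(K)+1=1$. Since $K$ is aspherical and $\pi_1(K)\supset\mathbb Z^n$, we have $\cat(K)\ge n+1$.
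\end{itemize}
\end{remark}

By a \emph{least energy solution} of \eqref{eq:limit} we mean a minimizer of $L$ among the nontrivial solutions in $H^s\cap L^\infty$. Under the growth condition of \cite{CG} all $H^s$ solutions are bounded, so this is the usual notion.

\begin{theorem}\label{thm:conc}
The solutions in Theorem \ref{thm:main} can be chosen with the following property. Let $\eps_n\to0$ and let $v_n$ be any of the solutions for $\eps=\eps_n$. Along a subsequence, $v_n$ has a maximum point $x_n$ with $\dist(x_n,K)\to0$, and $v_n(\eps_n\cdot+x_n)$ converges in $H^s(\R^N)$ and uniformly to a least energy solution of \eqref{eq:limit}. If $s<1$, then
$$v_n(x)\le C\Big(1+\frac{|x-x_n|}{\eps_n}\Big)^{-N-2s},$$
and if in addition $V$ is bounded, the reverse inequality holds with another positive constant. If $s=1$, then $v_n(x)\le Ce^{-c|x-x_n|/\eps_n}$.
\end{theorem}

We do not know whether all solutions of \eqref{eq:limit} satisfy the Pohozaev identity when $s<1/2$ and $f$ is only continuous. The next result is the substitute that we need.

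\begin{theorem}\label{thm:limit}
Under the hypotheses on $f$ in Theorem \ref{thm:main}, equation \eqref{eq:limit} has least energy solutions. Their energy is $E_*$, and each of them satisfies the Pohozaev identity
$$\norm{(-\Delta)^{s/2}U}_2^2=2^*\int_{\R^N}\big(F(U)-\tfrac m2U^2\big).$$
\end{theorem}

In \cite{CJT,CG} the mountain pass direction is represented by an interval $I$ of dilation factors, and the pair $(I\times K,\partial I\times K)$ is measured by cohomology. We eliminate $I$ instead. Dilations of a radially decreasing function form an \emph{ordered} curve. For an order-preserving flow, such a curve leaves the basin of attraction $\cA$ of $0$ once and for all. We show that the exit point depends continuously on the center $y\in K$. This places a copy of $K$ in the invariant set $\partial\cA$, on which the energy is bounded below by almost $E_*$. An order-preserving gradient flow is available only after $f$ has been replaced by a Lipschitz function, so the relevant estimates are made independent of the Lipschitz constant.

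Several tools are borrowed. Unordered invariant hypersurfaces and threshold solutions are classical in monotone dynamics \cite{Hir,Tak,Pol}, and the boundary of a basin of attraction is used to find critical points in \cite{LS}. The penalization is a variant of that in \cite{DF}. Gradient bounds on an annulus around the expected solutions come from \cite{BJ,CJT,CG}, truncation of critical nonlinearities is used in \cite{Gal}, and the sliding method is due to Berestycki and Nirenberg \cite{BN}. We do not treat $N\le2s$, where dilations no longer give a mountain pass path, and we do not claim that the bound is attained for every $K$.

Section \ref{sec:prel} lists some standard facts. Section \ref{sec:limit} deals with the limiting equation and proves Theorem \ref{thm:limit}. In Section \ref{sec:pert} we construct the flow and the map $K\to\partial\cA$. Theorems \ref{thm:main} and \ref{thm:conc} are proved in Section \ref{sec:mult}.

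\section{Preliminaries}\label{sec:prel}

We write $H^s:=H^s(\R^N)$, $u=u^+-u^-$, and
$$\cE(u,v):=\int_{\R^N}(-\Delta)^{s/2}u\,(-\Delta)^{s/2}v,\qquad T(u):=\cE(u,u).$$
For $s<1$ the form $\cE$ is a multiple of the Gagliardo form. The space of continuous functions vanishing at infinity is denoted by $C_0$. We use the following facts.

\smallskip
\noindent\textbf{(P1)} The map $u\mapsto u^+$ is continuous in $H^s$, and $\cE(u^+,u^-)\le0$. The quantity $T$ does not increase under composition with a $1$-Lipschitz function vanishing at $0$, nor under Schwarz symmetrization \cite{AL}.

\smallskip
\noindent\textbf{(P2)} If $\zeta\in C_c^\infty(\R^N)$ and $0\le\zeta\le1$, then $T(\zeta(\eps\cdot)u)^{1/2}\le T(u)^{1/2}+C\eps^s\norm u_2$. For $s<1$ this is Minkowski's inequality in the Gagliardo seminorm.

\smallskip
\noindent\textbf{(P3)} Let $q\in(2,2^*)$, let $(u_n)$ be bounded in $H^s$, and let $\int_{A_n}|u_n|^q\ge c>0$ for some sets $A_n$. Then there are $z_n\in A_n$ such that $u_n(\cdot+z_n)\wto u\ne0$ along a subsequence. Indeed, a covering by unit balls gives $\int_A|u|^q\le C\norm u_{H^s}^2\sup_{z\in A}\norm u_{L^q(B_1(z))}^{q-2}$, and $H^s\hookrightarrow L^q_{loc}$ is compact.

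\smallskip
\noindent\textbf{(P4)} If $G(0)=0$ and $|G'(t)|\le C|t|$, then $|G(t+t')-G(t)-G(t')|\le3C|t||t'|$. Moreover $\int|u_n||w_n|\to0$ whenever $u_n$ converges in $L^2$ and $w_n\wto0$ in $H^s$.

\smallskip
\noindent\textbf{(P5)} For $\lambda>0$, the kernel $\cK_\lambda$ of $(\Ds+\lambda)^{-1}$ is positive and continuous away from $0$. It has integral $1/\lambda$ and belongs to $L^{q/(q-1)}$ for every $q>N/2s$. Also $\cK_\lambda(x)=\lambda^{N/2s-1}\cK_1(\lambda^{1/2s}x)$. It decays exponentially if $s=1$, while
\begin{equation}\label{eq:kernel}
\lim_{|x|\to\infty}|x|^{N+2s}\cK_\lambda(x)=c_{N,s}\lambda^{-2}>0\quad\text{if }s<1;
\end{equation}
see \cite[Lemma C.1]{FLS}. If $u\in H^s$ and $\Ds u+\lambda u\le k\in L^2$ weakly, then $u\le\cK_\lambda*k$. If $k\in L^2\cap L^\infty$, then $\cK_\lambda*k\in C_0$.

\smallskip
\noindent\textbf{(P6)} Let $u\in H^s\cap L^\infty$ solve $\Ds u=c(x)u$ weakly, with $c\in L^\infty_{loc}$. Then, for some $\alpha>0$, the norm $\norm u_{C^{0,\alpha}(B_1(z))}$ is bounded in terms of $\norm u_\infty$ and $\norm c_{L^\infty(B_2(z))}$. If $u\ge0$ and $u\ne0$, then $u>0$. For $s<1$ see \cite{Coz} and \cite{JW}.

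\section{Limiting equation}\label{sec:limit}

In Sections \ref{sec:single} and \ref{sec:family} we assume that $f$ is \emph{bounded} and satisfies (f1) and (f2). Then $|f(t)|\le C|t|$, and for $q>2$ and $\mu>0$ we have $|f(t)|\le\mu|t|+C_{\mu,q}|t|^{q-1}$. In Section \ref{sec:trunc} the general case is reduced to this one.

\subsection{A single equation}\label{sec:single}

Put $G(t):=F(t)-\frac m2t^2$, $W(u):=\int G(u)$ and $\theta:=2^*/2>1$, so that $L=\frac12T-W$. For $q\in(2,2^*]$,
\begin{equation}\label{eq:Wbound}
W(u)\le-\tfrac m4\norm u_2^2+C\norm u_q^q,\quad\text{and in particular}\quad W(u)\le-\tfrac m4\norm u_2^2+CT(u)^\theta.
\end{equation}
By (f2), $W(u)>0$ if $u$ is a cutoff function equal to $t_0$ on a large ball. Hence
$$c_0:=\sup_{u\ne0}W(u)/T(u)^\theta\in(0,\infty),$$
and the quotient is invariant under dilations. With $h(t):=t/2-c_0t^\theta$ we have
\begin{equation}\label{eq:range}
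L(u)\ge h(T(u))\quad\text{for all }u\in H^s.
\end{equation}
The strictly concave function $h$ has a maximum point $T_0>0$. We set
$$W_0:=c_0T_0^\theta=\frac{T_0}{2^*},\qquad E:=h(T_0)=\frac{T_0}2-W_0=\frac sNT_0,$$
and we fix $T_1>T_0$ such that $h>0$ on $(0,T_1]$. Let
$$\cS:=\{u\in H^s\mid T(u)=T_0,\ W(u)=W_0\}.$$
For $U\in\cS$ and $t>0$ we have $L(U(\cdot/t))=h(t^{N-2s}T_0)$.

\begin{lemma}\label{lem:compact}
If $T(u_n)\to T_0$ and $W(u_n)\to W_0$, then a subsequence of $(u_n)$ converges in $H^s$, after translations, to an element of $\cS$. The set $\cS$ consists of nonnegative solutions of \eqref{eq:limit} in $C_0$, and it contains a radially nonincreasing function $U_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Wbound}, $(u_n)$ is bounded in $H^s$ and bounded away from $0$ in $L^q$ for $q\in(2,2^*)$. By (P3) we may assume $u_n\wto u\ne0$. Let $w_n:=u_n-u$. Then $T(w_n)\to T_0-T(u)$, and (P4) gives
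$$W_0=W(u)+\lim W(w_n)\le c_0\big(T(u)^\theta+(T_0-T(u))^\theta\big).$$
Since $\theta>1$ and $T(u)>0$, this forces $T(u)=T_0$. Thus $T(w_n)\to0$ and $\lim W(w_n)=W_0-W(u)\ge0$. By \eqref{eq:Wbound}, $w_n\to0$ in $H^s$.

Dilating a maximizing sequence for $c_0$, we see that $\cS\ne\emptyset$. The $C^1$ functional $L-h\circ T$ is nonnegative and vanishes on $\cS$. As $h'(T_0)=0$, we get $L'=0$ on $\cS$. Any solution is nonnegative, as one sees by testing with $u^-$, and it lies in $C_0$ because $u=\cK_m*f(u)$. Finally, $\cS$ is stable under Schwarz symmetrization, by (P1) and $W\le c_0T^\theta$.
\end{proof}

\subsection{A family of equations}\label{sec:family}

Let $\tilde m\ge m$. Let $\tilde f\le f$ be bounded, satisfy (f1), and vanish on $(-\infty,0]$. We consider
\begin{equation}\label{eq:tilde}
\Ds u=\tilde g(u):=\tilde f(u)-\tilde mu,\qquad u\in H^s,
\end{equation}
and denote the corresponding functionals by $\tW\le W$ and $\tL\ge L$. The constants $T_0,W_0,E$ are still those of $L$. The possibly empty set
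$$\tS:=\{u\mid T(u)=T_0,\ \tW(u)=W_0\}$$
is contained in $\cS$. Its elements minimize $\tL-h\circ T$, so they solve \eqref{eq:tilde}. The first assertion of Lemma \ref{lem:compact} holds for $\tW$ and $\tS$, because $\tW\le W\le c_0T^\theta$.

\begin{proposition}\label{prop:rigid}
If $u\ne0$ solves \eqref{eq:tilde} and $\tL(u)\le E$, then $u\in\tS$.
\end{proposition}

For $s<1$ the proof rests on two lemmas. In the first, nonlocality makes up for the lack of a Lipschitz condition.

\begin{lemma}\label{lem:order}
Let $s<1$. If $u\le w$ are nontrivial solutions of \eqref{eq:tilde}, then $u=w$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{Behavior at infinity.} As above, $0\le u=\cK_{\tilde m}*\tilde f(u)\in C_0$. Choosing $\lambda$ with $\tilde g(t)+\lambda t\ge t$ for $t\ge0$, we get $u\ge\cK_\lambda*u>0$. By (f1), $\Ds u+\frac{\tilde m}2u\le C\mathbf 1_{B_R}$ for some $R$, so $u\le C(1+|x|)^{-N-2s}$ by (P5). Hence $\tilde f(u)$ is integrable and is $o(|x|^{-N-2s})$.

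Split the integral $u(x)=\int\cK_{\tilde m}(x-y)\tilde f(u(y))\,dy$ at $|y|=|x|/2$. The outer part is $o(|x|^{-N-2s})$. In the inner part we use \eqref{eq:kernel} and dominated convergence. Since $\int\tilde f(u)=\tilde m\int u$, this gives
\begin{equation}\label{eq:asym}
\lim_{|x|\to\infty}|x|^{N+2s}u(x)=\frac{c_{N,s}}{\tilde m}\int_{\R^N}u.
\end{equation}
The same holds for $w$.

\textbf{Step 2.} \emph{Sliding.} Suppose $u\ne w$, so that $\int u<\int w$. The set $Y:=\{y\mid u(\cdot+y)\le w\}$ is closed and contains $0$. It is bounded, since $w(-y)\ge u(0)>0$ on $Y$. We reach a contradiction by showing that $Y$ is open.

Let $y\in Y$, $z:=w-u(\cdot+y)$ and $k:=\tilde g(w)-\tilde g(u(\cdot+y))\in C_0$. Then $z\ge0$, $z\ne0$, and $z=\cK_\lambda*(k+\lambda z)$ for all $\lambda>0$. If $z(x_0)=0$, then $k(x_0)=0$ and
$$0=(\lambda\cK_\lambda*k)(x_0)+(\lambda^2\cK_\lambda*z)(x_0).$$
Let $\lambda\to\infty$. The first term tends to $k(x_0)=0$, since $\lambda\cK_\lambda$ is an approximate identity. By scaling and \eqref{eq:kernel}, $\lambda^2\cK_\lambda(x)\to c_{N,s}|x|^{-N-2s}$ for $x\neq0$. By Fatou's lemma the second term therefore has a positive lower limit, which is absurd. So $z>0$ everywhere.

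By \eqref{eq:asym} there is $R$ such that $u(x+y')<w(x)$ for $|x|\ge R$ and $|y'-y|\le1$. By continuity the same inequality holds for $|x|\le R$ when $y'$ is close to $y$. Thus $Y$ is open.
\end{proof}

The second lemma is the variational form of Perron's method; compare \cite[Theorem I.2.4]{Str}.

\begin{lemma}\label{lem:obstacle}
Let $u_1,u_2$ solve \eqref{eq:tilde} and let $\psi:=\min\{u_1,u_2\}$. Suppose that $v\in H^s$, $v\le\psi$, and $\tL'(v)(w-v)\ge0$ for all $w\in H^s$ with $w\le\psi$. Then $v$ solves \eqref{eq:tilde}. The same is true for $\psi:=\max\{u_1,u_2\}$ under the constraints $v\ge\psi$ and $w\ge\psi$.
\end{lemma}

\begin{proof}
Let $z:=u_1-u_2$ and $k:=\Ds z\in L^2$. Since $\cK_\lambda>0$,
$$\lambda(z^+-\lambda\cK_\lambda*z^+)\le\mathbf 1_{\{z>0\}}\,\lambda(z-\lambda\cK_\lambda*z)=\mathbf 1_{\{z>0\}}\,\lambda\cK_\lambda*k.$$
Testing with $\varphi\ge0$ and letting $\lambda\to\infty$ gives Kato's inequality $\cE(z^+,\varphi)\le\int_{\{z>0\}}k\varphi$. So $\min\{u_1,u_2\}=u_1-z^+$ is a weak supersolution, and $\max\{u_1,u_2\}=u_2+z^+$ is a weak subsolution. The two cases are symmetric, and we treat the first.

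For $\varphi\in H^s$ and $t>0$ put $z_t:=(v+t\varphi-\psi)^+$. Then $0\le z_t\le t|\varphi|$, and $z_t\to0$ in $H^s$ as $t\to0$. We take $w=v+t\varphi-z_t$ and use $\tL'(\psi)z_t\ge0$ and $\cE(v+t\varphi-\psi,z_t)\ge0$. This gives
\begin{align*}
t\tL'(v)\varphi&\ge\tL'(v)z_t\ge\cE(v-\psi,z_t)-\int(\tilde g(v)-\tilde g(\psi))z_t\\
&\ge-t\cE(\varphi,z_t)-t\int_{\{0<\psi-v<t\varphi\}}|\tilde g(v)-\tilde g(\psi)||\varphi|=o(t).
\end{align*}
Hence $\tL'(v)\varphi\ge0$ for every $\varphi$, that is, $\tL'(v)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
If $s=1$, the Pohozaev identity $T(u)=2^*\tW(u)$ holds \cite[Proposition 1]{BL}. Together with $\tW\le c_0T^\theta$ it gives $T(u)\ge T_0$, while $T(u)=N\tL(u)\le T_0$. So $u\in\tS$.

Let $s<1$. If $\tW(u)=W_0$, then $T_0\le T(u)\le2E+2W_0=T_0$ and we are done. We exclude the other two cases. Note that $u\ne u(\cdot+y)$ for $y\ne0$, since $u\in C_0\setminus\{0\}$.

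\textbf{Case 1:} $\tW(u)>W_0$. Put $\psi_y:=\min\{u,u(\cdot+y)\}$, so that $\psi_y\to u$ in $H^s$ as $y\to0$. For small $y\ne0$ we minimize $\tL$ on
$$\{v\in H^s\mid v\le\psi_y,\ \tW(v)\ge W_0\},$$
a set which contains $\psi_y$. Replacing $v$ by $v^+$ does not increase $T$ and does not decrease $\tW$, so we may assume $0\le v\le u$. The sets $\{0\le v\le u,\ T(v)\le C\}$ are compact in $L^2$, and $\tW$ is bounded on $\{0\le v\le u\}$ and continuous in $L^2$. Hence there is a minimizer $v_y\ge0$.

If $\tW(v_y)>W_0$, then $v_y$ is a nontrivial solution by Lemma \ref{lem:obstacle}. Lemma \ref{lem:order} then gives $u=v_y=u(\cdot+y)$, which is false. So $\tW(v_y)=W_0$, and
$$T(v_y)\le2\tL(\psi_y)+2W_0\le T_0+o(1)\quad\text{as }y\to0.$$
Along a sequence, $v_y\to v$ in $L^2$ with $\tW(v)=W_0$, $T(v)\le T_0$ and $v\le u$. Thus $v\in\tS$, and $u=v$ by Lemma \ref{lem:order}. This contradicts $\tW(u)>W_0$.

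\textbf{Case 2:} $\tW(u)<W_0$. Then $T(u)<T_0$. Put $\psi_y:=\max\{u,u(\cdot+y)\}$. For small $y\ne0$ we minimize $\tL$ on the weakly closed set
$$\{v\in H^s\mid v\ge\psi_y,\ T(v)\le T_0\},$$
which contains $\psi_y$. A minimizing sequence $(w_n)$ is bounded by \eqref{eq:Wbound}. Let $v_y\neq0$ be a weak limit. By (P4), $\tL(w_n)=\tL(v_y)+\tL(w_n-v_y)+o(1)$. For large $n$ we have $T(w_n-v_y)\le T_0$, so $\tL(w_n-v_y)\ge0$ by \eqref{eq:range}. Hence $v_y$ is a minimizer.

As in Case 1, Lemmas \ref{lem:obstacle} and \ref{lem:order} exclude $T(v_y)<T_0$. So $T(v_y)=T_0$ and $E\le\tL(v_y)\le\tL(\psi_y)\le E+o(1)$, whence $\tW(v_y)\to W_0$ as $y\to0$. By Lemma \ref{lem:compact} there are $y_n\to0$, $z_n\in\R^N$ and $U\in\tS$ with $v_{y_n}-U(\cdot-z_n)\to0$ in $H^s$. Since $v_{y_n}\ge u$, we get $\norm{(u-U(\cdot-z_n))^+}_2\to0$. Hence $(z_n)$ is bounded, and $u\le U(\cdot-z)$ for some $z$. By Lemma \ref{lem:order}, $u\in\tS$, which contradicts $\tW(u)<W_0$.
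\end{proof}

\subsection{Truncation of the nonlinearity}\label{sec:trunc}

Now let $f$ be as in Theorem \ref{thm:main}, with $b:=0$ if (f3) holds. For $M\ge t_0$ the function $f_M(t):=f(\min\{t,M\})$ is bounded and satisfies (f1) and (f2). Let $E_M$ and $\cS_M$ be the associated objects of Section \ref{sec:single}. If $u$ is admissible in the definition of $E_*$, then some dilation of $u$ lies on the sphere $\{T=\frac NsE_M\}$. So \eqref{eq:range} gives
\begin{equation}\label{eq:EM}
E_M\le\max_{t>0}L(u(\cdot/t))\quad\text{for }M\ge\max\{t_0,\norm u_\infty\}.
\end{equation}

\begin{lemma}\label{lem:apriori}
There is $M_*\ge t_0$ such that $\norm U_\infty<M_*$ for all $M\ge M_*$ and all $U\in\cS_M$.
\end{lemma}

\begin{proof}
By \eqref{eq:EM} and (f3) or (f3$'$), there are $T_*>0$ and $b'>b$ such that $b'(T_*/S_*)^{2s/(N-2s)}<S_*$ and $T(U)\le T_*$ for all large $M$ and all $U\in\cS_M$. Hence
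$$b'\norm U_{2^*}^{2^*-2}\le S'<S_*,$$
with $S'$ independent of $M$ and $U$. All constants below are independent of $M$ and $U$ too. For $t\ge0$,
$$f_M(t)\le\tfrac m2t+Ct^{2^*-1},\qquad f_M(t)\le b't^{2^*-1}+Ct.$$
Testing the equation with $U$ and using the first bound, we see that $\norm U_2\le C$.

Since $U$ is bounded, we may also test with $U^{1+\gamma}$. Let $c_\gamma:=(1+\gamma)/(1+\gamma/2)^2$. We have $\cE(U,U^{1+\gamma})\ge c_\gamma T(U^{1+\gamma/2})$; for $s<1$ this follows from the Cauchy--Schwarz inequality
$$(t-t')(t^{1+\gamma}-t'^{\,1+\gamma})\ge c_\gamma(t^{1+\gamma/2}-t'^{\,1+\gamma/2})^2,\qquad t,t'\ge0.$$
The second bound on $f_M$ and H\"older's inequality then give
$$(c_\gamma S_*-S')\norm{U^{1+\gamma/2}}_{2^*}^2\le C\norm U_{2+\gamma}^{2+\gamma}.$$
Fix $\gamma\in(0,2^*-2)$ with $c_\gamma S_*>S'$. We obtain $\norm U_p\le C$ for $p:=2^*(1+\gamma/2)>2^*$.

Let $\Lambda:=\norm U_\infty$. Then $\Ds U\le\lambda U$ with $\lambda:=C(1+\Lambda^{2^*-2})$, so $U\le2\lambda\cK_\lambda*U$. For a fixed $q>\max\{p,N/2s\}$, (P5) yields
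$$\Lambda\le C\lambda^{\frac N{2sq}}\norm U_q\le C\lambda^{\frac N{2sq}}\Lambda^{1-\frac pq}.$$
Thus $\Lambda^p\le C\lambda^{N/2s}\le C(1+\Lambda^{2^*})$, and $\Lambda\le C$ because $p>2^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $M,M'\ge M_*$ and $U\in\cS_M$. By Lemma \ref{lem:apriori}, $U$ solves \eqref{eq:limit} and $\max_tL(U(\cdot/t))=L(U)=E_M$. So $E_*\le E_M$, and $E_{M'}\le E_M$ by \eqref{eq:EM}. Thus $E_M$ does not depend on $M\ge M_*$, and \eqref{eq:EM} shows that $E_M=E_*$.

Now let $u$ be a nontrivial bounded solution with $L(u)\le E_*$. Take $M\ge\max\{M_*,\norm u_\infty\}$ and apply Proposition \ref{prop:rigid} with $\tilde f=f_M$ and $\tilde m=m$. It gives $u\in\cS_M$, so $L(u)=E_*$ and $T(u)=2^*W(u)$.
\end{proof}

\emph{From now on $f$ is replaced by $f_{M_*}$.} Thus $f$ is bounded, $E=E_*$, and $\cS$ is the set of least energy solutions of the original limiting equation. In Section \ref{sec:conc} we check that the solutions we find are smaller than $M_*$.

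\subsection{A center of mass}

We use a barycenter in the style of \cite{BW}, which is continuous in $L^2$. Put $[u]_x:=\norm u_{L^2(B_1(x))}$ and
$$\rho(u):=\inf_{U\in\cS}\norm{u-U}_2,\qquad\cS_0:=\{U\in\cS\mid[U]_0=\max_x[U]_x\}.$$
Then $\cS$ consists of the translates of elements of $\cS_0$, and $U_0\in\cS_0$. The set $\cS_0$ is compact in $H^s$, since for a sequence in $\cS_0$ the translations in Lemma \ref{lem:compact} must be bounded. So there are $r_0,R_0>0$ such that every $U\in\cS_0$ satisfies $[U]_0\ge5r_0$, and $[U]_x\le r_0$ for $|x|\ge R_0$. For $\rho(u)<2r_0$ define
$$\beta(u):=\frac{\int x\,([u]_x-3r_0)^+\,dx}{\int([u]_x-3r_0)^+\,dx}.$$
If $\norm{u-U(\cdot-z)}_2<2r_0$ with $U\in\cS_0$, the weight is positive at $z$ and vanishes outside $B_{R_0}(z)$. Hence $\beta$ is well defined and $L^2$-continuous, and
\begin{equation}\label{eq:bary}
\norm{u-U(\cdot-z)}_2<2r_0,\ U\in\cS_0\quad\Longrightarrow\quad|\beta(u)-z|\le R_0.
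\end{equation}

\section{Singularly perturbed equation}\label{sec:pert}

The function $u=v(\eps\cdot)$ has to solve $\Ds u+V(\eps x)u=f(u)$. We work in the Hilbert space $H_\eps$ of all $u\in H^s$ with
$$\norm u_\eps^2:=T(u)+\int V(\eps x)u^2<\infty.$$
The dual norm is denoted by $\norm\cdot_*$, and $\eps\le1$ throughout.

\subsection{A penalized functional}

Fix $\chi,\zeta\in C_c^\infty(\Omega)$ with values in $[0,1]$, such that $\chi=1$ near $K$ and $\zeta=1$ near $\Sigma:=\supp\chi$. Put
$$\uf(t):=\min\{f(t),\tfrac12\uV t^+\},\qquad\hat f(x,t):=\chi(x)f(t)+(1-\chi(x))\uf(t)\le f(t).$$
By (f1) there is $a>0$ with $\uf=f$ on $(-\infty,a]$. Let $\hat F(x,t):=\int_0^t\hat f(x,\cdot)$ and $\hat G(x,t):=\hat F(x,t)-\frac12V(x)t^2$. We define the $C^1$ functional
$$J_\eps(u):=\tfrac12\norm u_\eps^2-\int\hat F(\eps x,u)=\tfrac12T(u)-\int\hat G(\eps x,u),\qquad u\in H_\eps.$$

\begin{lemma}\label{lem:basic}
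The following hold, with $C,C_R,r_1>0$ independent of $\eps$.
\begin{itemize}
\item[(a)] $J_\eps(u)\ge\frac14\norm u_\eps^2-CT(u)^\theta$.
\item[(b)] $J_\eps'(u)u\ge\frac12\norm u_\eps^2$ if $\norm u_\eps\le r_1$.
\item[(c)] $J_\eps(u)\ge h(T(u))-C_R\,\eps^s$ if $\norm u_{H^s}\le R$.
\item[(d)] For fixed $\eps$ we have $J_\eps(u)\ge\frac14\norm u_\eps^2-C_\eps\norm u_\eps$, and $J_\eps$ satisfies the Palais--Smale condition.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from $|\hat f(x,t)|\le\mu|t|+C_\mu|t|^{2^*-1}$ with $\mu$ small.

(c) For $x\notin\Sigma$, the function $\hat G(x,\cdot)$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. Also $\zeta=1$ on $\Sigma$, and $V\ge m$ on $\supp\zeta$. Hence
$$\hat G(x,t)\le\hat G(x,\zeta(x)t)\le G(\zeta(x)t)\quad\text{for all }x,t.$$
So $\int\hat G(\eps x,u)\le c_0T(\zeta(\eps\cdot)u)^\theta$, and (P2) applies.

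(d) The inequality follows from $\hat F(x,t)\le\frac14\uV t^2+C\mathbf 1_\Sigma(x)|t|$. So a Palais--Smale sequence $(u_n)$ is bounded, and a subsequence converges weakly and a.e.\ to a critical point $u$. The term $\chi(\eps x)(f-\uf)$ has compact support in $x$. Therefore $J_\eps'(u_n)u_n\to0=J_\eps'(u)u$ implies that
$$\Big(\norm{u_n}_\eps^2-\tfrac12\uV\norm{u_n}_2^2\Big)+\int\Big(\tfrac12\uV u_n^2-\uf(u_n)u_n\Big)$$
converges to the same expression in $u$. The first summand is the square of an equivalent Hilbert norm, and the second has a nonnegative integrand. Both are lower semicontinuous along the sequence, so both converge, and $u_n\to u$ in $H_\eps$.
\end{proof}

\subsection{Almost critical points}

\begin{lemma}\label{lem:location}
Let $\eps_n\to0$, $\rho(u_n)\to0$ and $\limsup J_{\eps_n}(u_n)\le E$. Then $T(u_n)\to T_0$ and $\dist(\eps_n\beta(u_n),K)\to0$.
\end{lemma}

\begin{proof}
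It suffices to argue along subsequences. We may assume $u_n(\cdot+z_n)\to U\in\cS_0$ in $L^2$ and a.e. Then $\liminf T(u_n)\ge T_0$. Note that $\hat G(x,t)\le C\mathbf 1_\Sigma(x)t^2$. If $\dist(\eps_nz_n,\Sigma)$ stayed away from $0$, we would get $\liminf J_{\eps_n}(u_n)\ge T_0/2>E$. So we may assume $\eps_nz_n\to p\in\Sigma$. Fatou's lemma, applied to $Cu_n^2-\hat G(\eps_nx,u_n)\ge0$, gives
$$\limsup\int\hat G(\eps_nx,u_n)\le\int\hat G(p,U)\le W_0-\tfrac12(V(p)-m)\norm U_2^2.$$
Thus $\limsup T(u_n)\le T_0-(V(p)-m)\norm U_2^2$. It follows that $p\in K$ and $T(u_n)\to T_0$. We conclude by \eqref{eq:bary}.
\end{proof}

\begin{proposition}\label{prop:PS}
Let $\eps_n\to0$ and let $u_n\in H_{\eps_n}$ satisfy
$$T(u_n)\le T_1,\quad\limsup J_{\eps_n}(u_n)\le E,\quad\norm{J_{\eps_n}'(u_n)}_*\to0,\quad\liminf\norm{u_n}_{\eps_n}>0.$$
Then, along a subsequence, $J_{\eps_n}(u_n)\to E$, and there are $z_n\in\R^N$ and $U\in\cS$ such that $\eps_nz_n\to p\in K$ and $u_n(\cdot+z_n)\to U$ in $H^s$.
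\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(a), $\norm{u_n}_{\eps_n}$ is bounded. Fix $q\in(2,2^*)$. From $J_{\eps_n}'(u_n)u_n\to0$ and $\hat f(x,t)t\le\frac12\uV t^2+C\mathbf 1_\Sigma(x)|t|^q$ we get $\liminf\int_{\Sigma/\eps_n}|u_n|^q>0$. By (P3) we may assume that $\eps_nz_n\to p\in\Sigma$ and $u_n(\cdot+z_n)\wto U\ne0$. Testing with functions in $C_c^\infty$, we see that $U$ solves \eqref{eq:tilde} with $\tilde m=V(p)\ge m$ and $\tilde f=\hat f(p,\cdot)\le f$.

Put $U_n:=\zeta(\eps_n\cdot)U(\cdot-z_n)\in H_{\eps_n}$ and $w_n:=u_n-U_n$. By (P2), $U_n(\cdot+z_n)\to U$ in $H^s$, so $w_n(\cdot+z_n)\wto0$. Since $V$ is bounded on $\supp\zeta$, we also have $V(\eps_n(\cdot+z_n))U_n(\cdot+z_n)\to V(p)U$ in $L^2$. Together with (P4), this gives
$$J_{\eps_n}(u_n)=\tL(U)+J_{\eps_n}(w_n)+o(1),\qquad T(u_n)=T(U)+T(w_n)+o(1).$$
For large $n$ we have $T(w_n)\le T_1$. By Lemma \ref{lem:basic}(c),
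$$J_{\eps_n}(w_n)\ge h(T(w_n))-o(1)\ge-o(1).$$
Hence $\tL(U)\le E$, and Proposition \ref{prop:rigid} gives $U\in\tS\subset\cS$. In particular $\tW(U)=W(U)$, so $V(p)=m$ and $p\in K$. Moreover $\tL(U)=E$, so $J_{\eps_n}(w_n)\to0$ and $h(T(w_n))\to0$. As $h>0$ on $(0,T_1]$, we get $T(w_n)\to0$. Lemma \ref{lem:basic}(a) then shows that $\norm{w_n}_{\eps_n}\to0$.
\end{proof}

We now fix the number $d>0$ of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:est}
There are $r\in(0,r_0)$ and $\delta_0,c_1>0$ such that, for small $\eps$:
\begin{itemize}
\item[(i)] if $\rho(u)\le r$ and $J_\eps(u)\le E+\delta_0$, then $T(u)\le T_1$ and $\eps\beta(u)\in K_{d/2}$;
\item[(ii)] if $r/2\le\rho(u)\le r$ and $J_\eps(u)\le E+\delta_0$, then $\norm{J_\eps'(u)}_*\ge c_1$.
\end{itemize}
For every $\delta>0$ there is $c_2>0$ such that, for $\eps$ small depending on $\delta$:
\begin{itemize}
\item[(iii)] if $T(u)=T_0$, then $J_\eps(u)>E-\delta$;
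\item[(iv)] if $T(u)\le T_0$ and $J_\eps(u)\le E-\delta$, then $\norm{J_\eps'(u)}_*\ge c_2\norm u_\eps$.
\end{itemize}
\end{corollary}

\begin{proof}
Lemma \ref{lem:location} gives (i), by contradiction. Keep $r$ fixed. If (ii) failed for arbitrarily small $\delta_0,c_1,\eps$, we would obtain a sequence as in Proposition \ref{prop:PS}, by (i) and because $\norm u_2\ge4r_0$ when $\rho(u)\le r_0$. Along this sequence $\rho\ge r/2$, which contradicts the proposition.

Part (iii) follows from Lemma \ref{lem:basic}(a) and (c). If (iv) failed, there would be $\eps_n\to0$ and $u_n$ with $T(u_n)\le T_0$, $J_{\eps_n}(u_n)\le E-\delta$ and $\norm{J_{\eps_n}'(u_n)}_*<\frac1n\norm{u_n}_{\eps_n}$. By Lemma \ref{lem:basic}(a) and (b), $r_1<\norm{u_n}_{\eps_n}\le C$ for $n\geq2$. Proposition \ref{prop:PS} would then give $J_{\eps_n}(u_n)\to E$ along a subsequence, a contradiction.
\end{proof}

Choose $\sigma\in(0,1)$ such that $\norm{U_0(\cdot/t)-U_0}_2<r/4$ for all $t\in I:=[1-\sigma,1+\sigma]$. Then take any $\delta>0$ so small that
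\begin{equation}\label{eq:delta}
2\delta\le\delta_0,\qquad12\,\delta<\uV^{1/2}c_1r,\qquad h\big((1\pm\sigma)^{N-2s}T_0\big)<E-2\delta.
\end{equation}
Our neighborhood of expected solutions is the closed bounded set
$$\cN_{\eps,\delta}:=\{u\in H_\eps\mid\rho(u)\le r,\ J_\eps(u)\le E+2\delta\}.$$

\subsection{An order-preserving flow}\label{sec:flow}

Fix $\delta$ as in \eqref{eq:delta} and $\eps$ so small that Corollary \ref{cor:est} holds, and write $J:=J_\eps$.

The functions $f(t)/t$ and $\uf(t)/t$ are continuous on $(0,\infty)$ and tend to $0$ at both ends. So they are uniform limits of functions in $C_c^\infty(0,\infty)$. Hence for each $\nu\in(0,\uV/8]$ there is a continuous function $\hat f_\nu(x,t)$, Lipschitz in $t$ uniformly in $x$, with $|\hat f_\nu-\hat f|\le\nu|t|$. The corresponding functional $J^\nu$ satisfies
\begin{equation}\label{eq:close}
|J^\nu(u)-J(u)|\le\frac{\nu}{2\uV}\norm u_\eps^2,\qquad\norm{(J^\nu)'(u)-J'(u)}_*\le\frac\nu\uV\norm u_\eps.
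\end{equation}
By Lemma \ref{lem:basic}(d), the sublevels $\{J^\nu\le E+2\delta\}$ and $\{J\le E+2\delta\}$ lie in a bounded set independent of $\nu$. On this set $J^\nu\to J$ and $(J^\nu)'\to J'$ uniformly as $\nu\to0$. Below, ``$\nu$ small'' means small depending on $\eps$ and $\delta$.

Choose $\lambda=\lambda(\nu)>0$ such that $t\mapsto\hat f_\nu(x,t)+\lambda t$ is nondecreasing. Give $H_\eps$ the equivalent norm $\norm u_{(\lambda)}^2:=\norm u_\eps^2+\lambda\norm u_2^2$. In this metric the gradient of $J^\nu$ is $u-\cR(u)$, where $\cR(u)\in H_\eps$ is the weak solution $w$ of
$$\Ds w+(V(\eps x)+\lambda)w=\hat f_\nu(\eps x,u)+\lambda u.$$
The map $\cR:L^2\to H_\eps$ is globally Lipschitz, and $\cR(0)=0$. It preserves the pointwise order, as one sees by testing with negative parts. The equation $\dot\eta=-\eta+\cR(\eta)$ therefore defines a continuous flow $(\eta_t)_{t\in\R}$ on $H_\eps$, and
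\begin{equation}\label{eq:duhamel}
\eta_t(u)=e^{-t}u+\int_0^te^{t'-t}\,\cR(\eta_{t'}(u))\,dt'.
\end{equation}
Picard iteration in \eqref{eq:duhamel} shows that $u\le v$ implies $\eta_t(u)\le\eta_t(v)$ for $t\ge0$.

Along an orbit we have $-\frac d{dt}J^\nu(\eta)=\norm{\dot\eta}_{(\lambda)}^2$. Moreover
$$\norm{(J^\nu)'(\eta)}_*\le\Big(\frac{\uV+\lambda}{\uV}\Big)^{1/2}\norm{\dot\eta}_{(\lambda)},\qquad\norm{\dot\eta}_2\le(\uV+\lambda)^{-1/2}\norm{\dot\eta}_{(\lambda)}.$$
Multiplying these two inequalities, we obtain
\begin{equation}\label{eq:diss}
-\frac d{dt}J^\nu(\eta)\ge\uV^{1/2}\,\norm{(J^\nu)'(\eta)}_*\,\norm{\dot\eta}_2.
\end{equation}
The constant in \eqref{eq:diss} does not depend on $\lambda$. This is the reason for measuring distances in $L^2$. Since $J^\nu$ is bounded below, the first inequality also gives
\begin{equation}\label{eq:liminf}
\liminf_{t\to+\infty}\norm{(J^\nu)'(\eta_t(u))}_*=0\quad\text{for every }u\in H_\eps.
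\end{equation}
Let
$$\cA:=\{u\in H_\eps\mid\eta_t(u)\to0\text{ in }H_\eps\text{ as }t\to+\infty\}.$$

\begin{lemma}\label{lem:basin}
For small $\nu$ the following hold.
\begin{itemize}
\item[(a)] $\cA$ is open, and $\cA$ and $\partial\cA$ are invariant under the flow.
\item[(b)] If $u\in\cA$, $v\in H_\eps$ and $0\le v\le u$, then $v\in\cA$.
\item[(c)] Let $J^\nu(u)<E-2\delta$. Then either $T(u)<T_0$ and $u\in\cA$, or $T(u)>T_0$ and $u\notin\overline\cA$. In particular $J^\nu\ge E-2\delta$ on $\partial\cA$.
\item[(d)] If $u\in\partial\cA$, $\rho(u)<r/2$ and $J^\nu(u)<E+\delta$, then $\eta_t(u)\in\cN_{\eps,\delta}$ for all $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:basic}(b) and \eqref{eq:close}, as long as $\norm\eta_{(\lambda)}\le r_1$ we have
$$\frac d{dt}\norm\eta_{(\lambda)}^2=-2(J^\nu)'(\eta)\eta\le-\tfrac12\norm\eta_\eps^2.$$
So $\cA$ contains a neighborhood of $0$, and hence is open. Each $\eta_t$ is a homeomorphism that maps $\cA$ onto $\cA$, and thus $\partial\cA$ onto $\partial\cA$.

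(b) We have $0\le\eta_t(v)\le\eta_t(u)$, so $\eta_t(v)\to0$ in $L^2$. Then $\cR(\eta_t(v))\to0$ in $H_\eps$, and \eqref{eq:duhamel} gives $v\in\cA$.

(c) On the open, positively invariant set $\{J^\nu<E-2\delta\}$ we have $J<E-\delta$. By Corollary \ref{cor:est}(iii), $T\ne T_0$ on this set. So its open subsets $\{T<T_0\}$ and $\{T>T_0\}$ are both positively invariant. The second one does not meet $\cA$, and therefore does not meet $\overline\cA$. On the first one, Corollary \ref{cor:est}(iv) and \eqref{eq:close} give $\norm{(J^\nu)'(u)}_*\ge\frac12c_2\norm u_\eps$. By \eqref{eq:liminf} every orbit in it comes arbitrarily close to $0$, and so lies in $\cA$.

(d) By (a) and (c), $E-2\delta\le J^\nu(\eta_t(u))<E+\delta$ for $t\ge0$. Hence $J(\eta_t(u))\le E+2\delta$. By Corollary \ref{cor:est}(ii), $\norm{(J^\nu)'}_*\ge c_1/2$ at the points of the orbit where $r/2\le\rho\le r$. Since $\rho$ is $1$-Lipschitz in $L^2$, \eqref{eq:diss} shows that passing from $\rho=r/2$ to $\rho=r$ would lower $J^\nu$ by at least $\uV^{1/2}c_1r/4$. By \eqref{eq:delta} this exceeds $3\delta$, which is impossible.
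\end{proof}

\subsection{A map homotopic to the embedding}

For small $\mu>0$ put
$$\phi:=\min\{(U_0-\mu)^+,\,U_0(0)-2\mu\}.$$
This function is nonnegative, radially nonincreasing and compactly supported. Since $U_0$ is continuous, $\phi$ is \emph{constant on a ball} $B_\ell$ with $\ell>0$. As $\mu\to0$ we have $\phi\to U_0$ in $L^2$ and $T(\phi)\le T(U_0)$, so $\phi\to U_0$ in $H^s$. By \eqref{eq:delta} we can fix $\mu$, independently of $\eps$, so that $\phi_t:=\phi(\cdot/t)$ satisfies
\begin{gather*}
\norm{\phi_t-U_0}_2<r/2\quad\text{and}\quad L(\phi_t)<E+\delta\quad\text{for }t\in I,\\
L(\phi_{1\pm\sigma})<E-2\delta,\qquad T(\phi_{1-\sigma})<T_0<T(\phi_{1+\sigma}).
\end{gather*}
Define the continuous map
$$\Phi:I\times K\to H_\eps,\qquad\Phi(t,y):=\phi_t(\cdot-y/\eps).$$
As $\eps\to0$, $J_\eps(\Phi(t,y))\to L(\phi_t)$ uniformly on $I\times K$. So for $\eps$ small, and then $\nu$ small,
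\begin{equation}\label{eq:Phi}
\rho(\Phi(t,y))<r/2,\qquad J^\nu(\Phi(t,y))<E+\delta,\qquad J^\nu(\Phi(1\pm\sigma,y))<E-2\delta.
\end{equation}
We also require $\eps R_0\le d$. The next proposition is the step that removes the interval $I$.

\begin{proposition}\label{prop:section}
For $\eps$ small and $\nu$ small there is a continuous map $\Gamma:K\to\partial\cA$ such that
$$|\eps\beta(\Gamma(y))-y|\le d,\qquad\eta_t(\Gamma(y))\in\cN_{\eps,\delta}\quad\text{for all }y\in K,\ t\ge0.$$
\end{proposition}

\begin{proof}
By \eqref{eq:Phi} and Lemma \ref{lem:basin}(c), $\Phi(1-\sigma,y)\in\cA$ and $\Phi(1+\sigma,y)\notin\overline\cA$. Put
$$\tau(y):=\sup\{t\in I\mid\Phi(t,y)\in\cA\},\qquad\Gamma(y):=\Phi(\tau(y),y).$$
Since $\cA$ is open, $\Gamma(y)\in\partial\cA$. The two stated properties follow from \eqref{eq:bary}, and from \eqref{eq:Phi} with Lemma \ref{lem:basin}(d). It remains to show that $\tau$ is continuous.

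We claim that, for $t,t'\in I$ and $y,y'\in K$,
\begin{equation}\label{eq:cone}
|y-y'|\le\eps\ell\,(t-t')\quad\Longrightarrow\quad0\le\Phi(t',y')\le\Phi(t,y).
\end{equation}
Let $z:=y/\eps$ and $z':=y'/\eps$. If $|x-z|\le\ell t$, then $\Phi(t,y)(x)=\max\phi$, and there is nothing to prove. Otherwise
$$|x-z'|\ge|x-z|-\ell(t-t')\ge|x-z|\,\frac{t'}t,$$
and \eqref{eq:cone} follows because $\phi$ is radially nonincreasing.

Now let $\Phi(t,y)\in\cA$ and $t':=t-|y-y'|/(\eps\ell)$. If $t'\in I$, then $\Phi(t',y')\in\cA$ by \eqref{eq:cone} and Lemma \ref{lem:basin}(b). If not, then $t'<1-\sigma$. In both cases $\tau(y')\ge t'$. Taking the supremum over $t$ and exchanging $y$ and $y'$, we get
$$|\tau(y)-\tau(y')|\le\frac{|y-y'|}{\eps\ell}.\qedhere$$
\end{proof}

\section{Existence of multiple solutions}\label{sec:mult}

Critical points of $J^\nu$ might merge as $\nu\to0$. We therefore count the critical points of $J_\eps$ directly, and use the flow of $J^\nu$ only to cover $K$.

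\begin{proposition}\label{prop:count}
For every $\delta$ satisfying \eqref{eq:delta} there is $\eps(\delta)>0$ such that, for $\eps<\eps(\delta)$, the functional $J_\eps$ has at least $\cat_{K_d}(K)$ critical points in $\cN_{\eps,\delta}$.
\end{proposition}

\begin{proof}
Fix $\eps$ so small that the results of Section \ref{sec:pert} hold, and write $\cN:=\cN_{\eps,\delta}$. We may assume that $J$ has only finitely many critical points $u_1,\dots,u_l$ in $\cN$, where $l\ge0$.

\textbf{Step 1.} \emph{Neighborhoods of the critical points.} Choose $r_2\in(0,r_0/2)$ such that $\norm{u_i-u_j}_2>2r_2$ for $i\ne j$, and such that $\eps\beta$ maps
$$\mathcal B_j:=\{u\in H_\eps\mid\norm{u-u_j}_2<2r_2\}$$
into the Euclidean ball $B_{d/2}(\eps\beta(u_j))$. This ball lies in $K_d$ by Corollary \ref{cor:est}(i). The closed sets $\cN\cap\{r_2\le\norm{u-u_j}_2\le2r_2\}$ contain no critical point. By the Palais--Smale condition, $\norm{J'}_*\ge c_3>0$ on them. Put $e:=\uV^{1/2}c_3r_2/2$.

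Next choose open $H_\eps$-balls $D_j$ centered at $u_j$, so small that $D_j\subset\{\norm{u-u_j}_2<r_2\}$ and the oscillation of $J$ on $D_j$ is less than $e/2$. Again by the Palais--Smale condition, $\norm{J'}_*\ge c_4>0$ on $\cN\setminus\bigcup_jD_j$.

Only now do we fix $\nu$. We take it so small that Proposition \ref{prop:section} holds and that, on $\cN$,
$$|J^\nu-J|<e/4,\qquad\norm{(J^\nu)'-J'}_*\le\tfrac12\min\{c_3,c_4\}.$$

\textbf{Step 2.} \emph{The orbits.} For $y\in K$, the forward orbit of $\Gamma(y)$ stays in $\cN$. By \eqref{eq:liminf} it meets some $D_j$. Between two visits to the same $D_j$ the functional $J^\nu$ decreases by less than $e$. By \eqref{eq:diss}, going from $D_j$ to the complement of $\mathcal B_j$ costs at least $e$. Therefore
\begin{equation}\label{eq:between}
\eta_{t_1}(\Gamma(y)),\ \eta_{t_2}(\Gamma(y))\in D_j,\quad0\le t_1\le t\le t_2\quad\Longrightarrow\quad\eta_t(\Gamma(y))\in\mathcal B_j.
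\end{equation}

\textbf{Step 3.} \emph{The covering.} The sets
$$O_{j,t}:=\{y\in K\mid\eta_t(\Gamma(y))\in D_j\},\qquad O_j:=\bigcup_{t\ge0}O_{j,t}$$
are open in $K$, and $O_1,\dots,O_l$ cover $K$. Take a locally finite partition of unity $(\pi_i)$ on $O_j$ with $\supp\pi_i\subset O_{j,t_i}$, and put $\vartheta_j:=\sum_it_i\pi_i$. This function is continuous. The number $\vartheta_j(y)$ is a convex combination of times at which the orbit of $\Gamma(y)$ lies in $D_j$. By \eqref{eq:between},
$$\eta_{\vartheta_j(y)}(\Gamma(y))\in\mathcal B_j\quad\text{for all }y\in O_j.$$

We contract $O_j$ in $K_d$ in three stages. First we move $y$ to $\eps\beta(\Gamma(y))$ along a segment, which lies in $K_d$ by Proposition \ref{prop:section}. Then we follow
$$(t,y)\mapsto\eps\beta\big(\eta_{t\vartheta_j(y)}(\Gamma(y))\big),\qquad t\in[0,1],$$
which stays in $K_{d/2}$ by Corollary \ref{cor:est}(i) and ends in $B_{d/2}(\eps\beta(u_j))$. Finally we contract this ball to its center. The open cover $(O_j)$ of $K$ can be shrunk to a closed cover, so $\cat_{K_d}(K)\le l$.
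\end{proof}

\subsection{Concentration in $K$}\label{sec:conc}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:conc}]
By Proposition \ref{prop:count} we can choose $\delta_\eps\to0$, as $\eps\to0$, so slowly that $J_\eps$ has at least $\cat_{K_d}(K)$ critical points in $\cN_{\eps,\delta_\eps}$ for all small $\eps$. They are nontrivial, and testing with the negative part shows that they are nonnegative.

Let $\eps_n\to0$ and let $u_n\in\cN_{\eps_n,\delta_{\eps_n}}$ be any critical points of $J_{\eps_n}$. By Corollary \ref{cor:est}(i), Proposition \ref{prop:PS} applies. So, along a subsequence,
$$w_n:=u_n(\cdot+z_n)\to U\in\cS\ \text{ in }H^s,\qquad\eps_nz_n\to p\in K.$$
With $V_n(x):=V(\eps_n(x+z_n))$ and $f_n(x):=\hat f(\eps_n(x+z_n),w_n(x))$ we have
$$\Ds w_n+V_nw_n=f_n.$$

\textbf{Step 1.} \emph{Removing the truncation and the penalization.} By (P5), $0\le w_n\le\cK_{\uV}*f_n\le\norm f_\infty/\uV$. Moreover
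$$\Ds w_n+w_n\le k_n:=f_n+w_n-\min\{V_n,m\}\,w_n.$$
The functions $k_n$ are bounded in $L^\infty$. Since $p\in K$, they converge to $k:=f(U)+U-mU$ in $L^2$, hence in $L^q$ for every $q\in[2,\infty)$. By (P5), $\cK_1*k_n\to\cK_1*k=U$ uniformly. Therefore
\begin{equation}\label{eq:upper}
w_n\le U+o(1)\quad\text{uniformly in }\R^N.
\end{equation}
Recall that $\norm U_\infty<M_*$ and $U\in C_0$. So there is $R$ such that, for large $n$, $w_n<M_*$ everywhere and $w_n\le a$ outside $B_R$. On $B_R$ we have $\chi(\eps_n(x+z_n))=1$ for large $n$. Hence $f_n=f(w_n)$, where $f$ is the original nonlinearity, and $v_n:=u_n(\cdot/\eps_n)$ solves \eqref{eq:main}.

The sequences $(\eps_n)$ and $(u_n)$ were arbitrary. It follows that, for all small $\eps$, every critical point of $J_\eps$ in $\cN_{\eps,\delta_\eps}$ gives a bounded solution of \eqref{eq:main}. Positivity and H\"older continuity follow from (P6). This proves Theorem \ref{thm:main}.

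\textbf{Step 2.} \emph{Convergence and decay.} The potentials $V_n$ are bounded on each ball, uniformly in $n$. By (P6), $w_n\to U$ locally uniformly, and by \eqref{eq:upper} the convergence is uniform on $\R^N$. Since $f(t)\le\frac12\uV t$ for $0\le t\le a$, we have $\Ds w_n+\frac12\uV w_n\le C\mathbf 1_{B_R}$. Hence
$$w_n\le C\,\cK_{\uV/2}*\mathbf 1_{B_R}.$$
By (P5) this gives uniform decay, of order $|x|^{-N-2s}$ if $s<1$ and exponential if $s=1$.

If $V$ is bounded, then $\Ds w_n+\lambda w_n\ge w_n$ for some $\lambda$ independent of $n$. Since $w_n\ge c>0$ on $B_1$ for large $n$, we get $w_n\ge c\,\cK_\lambda*\mathbf 1_{B_1}$. For $s<1$ this is the stated lower bound, by \eqref{eq:kernel}.

Finally, $w_n$ has a maximum point $y_n$, and $(y_n)$ is bounded because $w_n\to U\in C_0\setminus\{0\}$ uniformly. We may assume $y_n\to y_\infty$. Then $x_n:=\eps_n(z_n+y_n)\to p\in K$ is a maximum point of $v_n$, and
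$$v_n(\eps_n\cdot+x_n)=w_n(\cdot+y_n)\to U(\cdot+y_\infty)\in\cS$$
in $H^s$ and uniformly. The decay bounds persist under the bounded shifts $y_n$. This proves Theorem \ref{thm:conc}.
\end{proof}

\end{document}
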